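# Maximal inequalities for polynomial expansions associated to rough weights with mass points

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the maximal partial sum operator $S^*$ of Fourier series in orthogonal polynomials on $[-1,1]$. For a generalized Jacobi weight with finitely many Dirac masses, we remove the Dini condition on the continuous factor and find all weights for which $S^*$ is bounded on $L^p$. We also prove that $S^*$ is bounded on $L^2$ for every doubling measure with finitely many masses added. For arbitrary measures, we show that an $L^2$ expansion can diverge on the whole support.

## 0. Introduction.

Let $\nu$ be a finite positive measure on $[-1,1]$ with infinite support, and let $P_n$ be its orthonormal polynomials. Write $S_nf$ for the partial sums of the expansion of $f$, and $S^*f=\sup_n|S_nf|$. An $L^p$ bound for $S^*$ yields convergence both in the mean and almost everywhere. We are mainly concerned with measures
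$$\nu=\mu+\sum_{i=1}^kM_i\delta_{a_i},\qquad M_i>0,\tag1$$
and in particular with $d\mu=w\,dx$, where
$$w(x)=h(x)\prod_{y\in Z}|x-y|^{\gamma_y},\qquad \gamma_y>-1.\tag2$$
Here $Z\subset[-1,1]$ is a finite set containing $\pm1$ and the $a_i$, and $h$ is positive and continuous.

When $h$ satisfies a Dini condition and there are no masses, Badkov [B] found the power weights for which $S^*$ is bounded. Guadalupe, Pérez, Ruiz and Varona [GPRV, Theorem 5] extended this to pairs of power weights and to the measures (1). Vértesi and Xu [VX] treated mean convergence with more general singularities, assuming the Dini condition or an $L^2$ modulus of continuity $O(\sqrt\delta)$.

These arguments need pointwise estimates for $P_n$, and such estimates can fail for positive continuous weights [A]. For rough weights on the circle, mean bounds for $p$ near $2$ were obtained in [AAD]. On the other hand, Denisov [D] recently constructed a positive continuous weight on the circle for which an $L^2$ series in the orthonormal polynomials $\varphi_n(z)$ diverges everywhere.

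We show that the interval behaves differently:

a) Theorem 5 of [GPRV] holds for every positive continuous $h$. Moreover, the one-weight inequality can be characterized for arbitrary weights.

b) If $\mu$ is any doubling measure, then $S^*$ is bounded on $L^2(d\nu)$. This covers (2) with $h$ merely measurable and bounded above and below.

c) There is a measure for which some $L^2$ expansion diverges at every point of the support.

To our knowledge these results are new. Our method replaces pointwise estimates by an $L^q$ inequality for blocks of consecutive polynomials, and then carries out a proof of Carleson's theorem in the system itself. The selection by local coefficients and the averaging in Lemma 3 follow Carleson [C], and the counting argument is modelled on [LT]. The renormalization at stopping times is an idea from matrix weights [G]. The perturbation arguments are related to Korous's method and to [DR], [AAD]. Polynomial modifications of $\mu$ were used to handle masses in [GPRV].

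Sect. 1 contains the local estimates, and Sect. 2 derives a general maximal inequality from them. Statements a), b) and c) are proved in Sects. 3, 4 and 5, respectively.

## 1. Notations and technical results.

We work on the unit circle $\mathbb T$, with arc length $dz$ of total mass $1$. Lengths $|I|$, distances $d(z,\zeta)$ and derivatives refer to this normalization. By $\kappa I$ we mean the concentric dilate of an arc, which is $\mathbb T$ if it is too long. $\mathcal T_n$ is the space of trigonometric polynomials of degree at most $n$, and $\mathcal M$ is the Hardy–Littlewood operator. The positive constants $C,c$ may change from line to line. For standard facts on $A_p$ weights we refer to [GR].

Let $\mu$ be a doubling measure on $\mathbb T$, and let $\Pi_n$ be the orthogonal projection of $L^2(d\mu)$ onto $\mathcal T_n$. A measure on $[-1,1]$ lifts by $x=\cos\theta$ to an even measure, and then $\Pi_n$ acts on even functions as $S_n$. We call a measure on $[-1,1]$ doubling if its lift is doubling.

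Put $\mu_N(z)=N\mu\{\zeta:d(z,\zeta)\le1/N\}$. The doubling property gives
$$\mu_N(z)\le C(1+Nd(z,\zeta))^C\mu_N(\zeta).\tag3$$
Let $G\in\mathcal T_{5N}$, $p\ge1$ and $b>1$. Convolution with a smooth reproducing kernel gives
$$|G(z)|^p+|G'(z)/N|^p\le C_{b,p}\,N\int(1+Nd(z,\zeta))^{-b}|G(\zeta)|^p\,d\zeta.\tag4$$
Mastroianni and Totik [MT, Theorem 3.1] proved that
$$\int|G|^2d\mu\sim\int|G|^2\mu_N\,dz.\tag5$$
Their constants depend only on the doubling constant, so (5) passes from weights to measures by mollification. From (3)–(5),
$$|G(z)|^2+|G'(z)/N|^2\le CN\mu_N(z)^{-1}\int|G|^2d\mu.\tag6$$

Until the end of Sect. 2, $N$ is a power of $2$, no constant depends on $N$, and we are in one of two situations:

(I) $d\mu=W\,dz$ with $W\le C\mu_M$ for all $M\ge1$. We put $\Omega=W$ and $\mathcal N=\{0,\dots,N\}$.

(II) $\mu$ is any doubling measure. We put $\Omega=\mu_N$ and $\mathcal N=\{N/2,\dots,N\}$.

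Set $d\lambda=d\mu/\Omega$, so that $\lambda(I)\sim|I|$ when $|I|\ge1/N$. Norms are taken with respect to $\lambda$. The operator $E_n=\Omega^{1/2}\Pi_n\Omega^{-1/2}$ is the orthogonal projection of $L^2(d\lambda)$ onto $\Omega^{1/2}\mathcal T_n$, and $E_n=0$ for $n<0$. Let $K_n$ be its kernel and put $k_n(z,\zeta)=(1-z\bar\zeta)K_n(z,\zeta)$.

Let $H(n,M)$ be the sum of the ranges of $E_j-E_{j-1}$ over $|j-n|\le M$. Orthogonality shows that
$$\mathcal T_m\cdot H(n,M)\subset H(n,M+m).\tag7$$
We write $\Sigma(n,M;z)=\sup\{|G(z)|:G\in H(n,M),\ \|G\|_2=1\}$.

For an arc $I$ with centre $z_I$, let $\mathcal P_I$ be the Poisson kernel at $(1-|I|)z_I$, and put $\|\xi\|_I^2=\int\mathcal P_I|\xi|^2d\lambda$. Recall that $\mathcal P_I(\zeta)\sim|I|/(|I|+d(\zeta,I))^2$.

**Lemma 1.** *Let $n\in\mathcal N$.*

*a) For each arc $I$ there are $s_1,s_2\in[-1,1]$ and $\xi_1,\xi_2$ in the range of $E_{n+1}-E_{n-1}$ such that $\|\xi_i\|_I=1$ and*
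$$k_n(z,\zeta)=\sum_{i=1}^2s_i\,\xi_i(z)\overline{\xi_i(\zeta)}.$$

*b) For integers $1\le M\le5N$,*
$$\Sigma(n,M;z)^2\le CM+C\int|k_n(z,\zeta)|^2\min\{M,1/d(z,\zeta)\}^2\,d\lambda(\zeta).$$

*Proof.* a) The function $k_n$ is the kernel of $E_n-zE_n\bar z$. This operator has rank two, and its range lies in that of $E_{n+1}-E_{n-1}$. Put
$$a=(1-|I|)z_I,\qquad B(z)=\frac{z-a}{1-\bar az},\qquad m(z)=\frac{\sqrt{1-|a|^2}}{1-\bar az}.$$
The difference of projections $E_n-BE_n\bar B$ is self-adjoint, has norm at most $1$, and has kernel $m(z)k_n(z,\zeta)\overline{m(\zeta)}$. Diagonalize it and use $|m|^2=\mathcal P_I$.

b) Let $m=M+1$. If $m>n/2$, then $\Omega\le C\mu_M$, and (6) gives $\Sigma^2\le CM$.

Suppose $m\le n/2$. Let $E_\pm=z^{\pm m}E_nz^{\mp m}$, with ranges $V_\pm$. Then $V_++V_-=\Omega^{1/2}\mathcal T_{n+m}$ and $V_+\cap V_-=\Omega^{1/2}\mathcal T_{n-m}$. The space $Y=(V_++V_-)\ominus(V_+\cap V_-)$ contains $H(n,M)$.

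Take a compactly supported Fourier multiplier, smooth at scale $n$, equal to $1$ on $[n/2,2n]$ and to $0$ on $(-\infty,-n/2]$. By (3) and (5), it is bounded on $\mathcal T_{2n}$ in the norm of $L^2(d\mu)$. It therefore splits every $G\in V_++V_-$ as $G_++G_-$, with $G_\pm\in V_\pm$ and $\|G_\pm\|_2\le C\|G\|_2$. Hence the projection $Q$ of $Y$ onto $V_+\cap Y$ along $V_-\cap Y$ has norm at most $C$.

On $Y$ we have $(E_+-E_-)Q=1-E_-$ and $(E_+-E_-)Q^*=E_+$. This gives the known identity $(E_+-E_-)(Q+Q^*-1)=1$ (see [Bu]). So each $G\in Y$ equals $(E_+-E_-)g$ for some $g$ with $\|g\|_2\le C\|G\|_2$. The kernel of $E_+-E_-$ is bounded by $C|k_n|\min\{M,1/d\}$, and the Cauchy–Schwarz inequality finishes the proof. ∎

*Remark.* Part a) is algebraic and holds for any weight. Suppose that $\lambda$ is arc length and that the unit vectors in the range of $E_{n+1}-E_{n-1}$ are bounded by $C$. Taking $I=\mathbb T$, we get $|k_n|\le C$ and $E_nf=\sum s_i\xi_iR(\bar\xi_if)$, where $R$ is the Riesz projection. Thus $\|E_n\|_{p\to p}\le C_p$ for $1<p<\infty$.

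Our basic hypothesis is that, for some $q>2$,
$$\|G\|_q\le CM^{1/2-1/q}\|G\|_2\qquad(G\in H(n,M),\ n\in\mathcal N,\ 1\le M\le4N).\tag{$B_q$}$$
We assume it in the rest of this section and in the next one.

Dyadic arcs will always have length at least $1/N$. Fix a large integer $D$. A *bump* for $I$ is a function $\psi\in C^D$, supported in $7I$, with $|\psi^{(j)}|\le|I|^{-j}$ for $0\le j\le D$. Choose cutoffs $\chi_I$ equal to $1$ on $2I$ and supported in $3I$, which are bounded multiples of bumps. Given $f$, define
$$A(I,n)=|I|^{-1/2}\sup\Big|\int\psi f\bar G\,d\lambda\Big|,\qquad\Gamma(I,n;z)=|I|^{1/2}\Sigma(n,4/|I|;z).$$
The supremum runs over the bumps $\psi$ for $I$ and the unit vectors $G\in H(n,4/|I|)$.

**Lemma 2.** *Let $I$ be dyadic, $z\in I$ and $n\in\mathcal N$.*

*a) $A(I,n)\le C\big(|I|^{-1}\int_{7I}|f|^{q'}d\lambda\big)^{1/q'}$.*

*b) If $\xi\in H(n,1)$ and $\psi$ is a bump for $I$, then*
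$$\Big|\int\psi f\bar\xi\,d\lambda\Big|\le C|I|A(I,n)\|\xi\|_I,\qquad\|\xi1_I\|_q\le C|I|^{1/q}\|\xi\|_I.$$

*c) Each of the following is at most $CA(I,n)\Gamma(I,n;z)$:*

- *$|E_n((\chi_I-\chi_{I'})f)(z)|$, where $I'$ is the half of $I$ containing $z$;*
- *$|(E_m-E_n)(\chi_If)(z)|$, when $|m-n|\le1/|I|$;*
- *$|E_n(\chi_If)(z)|$, when $|I|=1/N$.*

*Proof.* Part a) follows from Hölder's inequality and $(B_q)$.

Let $\phi(\zeta)=L^{-1}\sum_{0\le j<L}(\zeta\bar z_I)^j$, with $L=\lceil1/(20|I|)\rceil$. Then $|\phi|\ge c$ on $7I$, $|\phi|^2\le C|I|\mathcal P_I$, and $\psi/\bar\phi$ is a bounded multiple of a bump. By (7), $\phi\xi\in H(n,4/|I|)$, and $\|\phi\xi\|_2\le C|I|^{1/2}\|\xi\|_I$. This proves b), and also $|\xi(z)|\le C\Gamma(I,n;z)\|\xi\|_I$.

The function $|I|(\chi_I-\chi_{I'})(\zeta)/(1-z\bar\zeta)$ is a bounded multiple of a bump for $I$. So Lemma 1a) gives the first estimate in c). In the other two, the range of the operator lies in $H(n,4/|I|)$, and they follow from the definitions. ∎

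A family $\mathcal R$ of dyadic subarcs of $Q$ is a *tree* in $Q$ if it contains every dyadic arc lying between one of its members and $Q$.

**Lemma 3.** *Let $\mathcal R$ be a tree in $Q$. Let $\tau$ be a complex measure with $|\int\psi\,d\tau|\le|I|$ for all $I\in\mathcal R$ and all bumps $\psi$ for $I$. Put*
$$h_I(z)=\int\frac{(\chi_Q-\chi_I)(\zeta)}{1-z\bar\zeta}\,d\tau(\zeta),\qquad z\in I.$$
*Then the union of the $I\in\mathcal R$ with $\sup_I|h_I|>K$ has length at most $C|Q|/K$.*

*Proof.* Telescope $\chi_Q-\chi_I$ along the ancestors $I'$ of $I$ and differentiate in $z$. This gives $|h_I'|\le C\sum1/|I'|\le C/|I|$, so $h_I$ has bounded oscillation on $I$. It is therefore enough to find $\Theta$ with $\int_Q\Theta\,dz\le C|Q|$ and $|h_I|\le\Theta$ on each $I\in\mathcal R$.

The function $\ell(\zeta)=\min_{I\in\mathcal R}(|I|+d(\zeta,I))$ is $1$-Lipschitz, and $\ell\le2|Q|$ on $3Q$. Take a smooth Whitney partition of unity $\{\phi_L\}$ on arcs $L$ of bounded overlap, with $c\ell\le|L|\le\ell/10$ on $L$ and $\int\phi_L\sim|L|$. Keep only the arcs meeting $3Q$.

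Each such $L$ lies in $7I'$ for some $I'\in\mathcal R$ with $|I'|\sim|L|$. To see this, take an ancestor of a minimizing arc with length between $\ell/2$ and $\ell$. Hence the numbers $b_L=\int\phi_Ld\tau/\int\phi_L\,d\zeta$ are bounded. So is the function $b=\sum b_L\phi_L$, which is supported in $CQ$.

Fix $z\in I\in\mathcal R$, and let $\kappa(\zeta)$ be the kernel defining $h_I(z)$. On its support, $d(z,\zeta)\ge|I|/2$, so that $\ell(\zeta)\le3d(z,\zeta)$. Also, $|\kappa^{(j)}(\zeta)|\le Cd(z,\zeta)^{-j-1}$. The measure $\phi_L(d\tau-b_L\,d\zeta)$ has integral zero. Subtracting from $\kappa$ its value at a point of $L$, we obtain
$$\Big|h_I(z)-\int\kappa b\,d\zeta\Big|\le C\sum_L\frac{|L|^2}{(|L|+d(z,L))^2}.$$
The right side has integral at most $C\sum|L|\le C|Q|$. Finally, $|\int\kappa b\,d\zeta|\le C+CH^*b(z)$, where $H^*$ is the maximal truncated Cauchy integral. Since $H^*$ is bounded on $L^2(dz)$, the lemma follows. ∎

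**Lemma 4.** *Let $n\in\mathcal N$, and let $\mathcal R$ be a tree in $I_0$ on which $A(I,n)\le\sigma$. There is a function $\Phi$, supported in $I_0$, with $\|\Phi\|_q\le C|I_0|^{1/q}$, such that for all dyadic $I\subset I_0$ and $z\in I$:*

*a) $\Gamma(I,m;z)\le\rho\,\Phi(z)$, if $\rho\ge1$, $m\in\mathcal N$ and $|m-n|\le\rho/|I|$;*

*b) $|E_n((\chi_{I_0}-\chi_I)f)(z)|\le\sigma\Phi(z)$, if $I\in\mathcal R$.*

*Proof.* Given a dyadic $Q\subset I_0$, take $\xi_1,\xi_2$ from Lemma 1a) for $Q$. Define $h_I^i$ as in Lemma 3, with $d\tau=\bar\xi_if\,d\lambda$. The *successors* of $Q$ are the maximal dyadic $I\subset Q$ such that, for some $i$, either
$$\|\xi_i\|_I>K,\qquad\text{or}\qquad I\in\mathcal R\ \text{ and }\ \sup_I|h_I^i|>K^3\sigma.$$

We have $\|\xi_i\|_I^2\le C+C\inf_I\mathcal M(1_{3Q}|\xi_i|^2\lambda)$, and the measure $1_{3Q}|\xi_i|^2\lambda$ has mass at most $C|Q|$. So the arcs of the first kind cover at most $|Q|/4$, if $K$ is a large constant.

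The members of $\mathcal R$ inside $Q$ that lie in no arc of the first kind form a tree. On this tree, Lemma 2b) gives $|\int\psi\,d\tau|\le CK\sigma|I|$. By Lemma 3, the remaining successors also cover at most $|Q|/4$.

Start with $I_0$ and take successors repeatedly. Summing over all the arcs obtained, put
$$\Phi=C\sum_Q\big(1+|\xi_1^Q|+|\xi_2^Q|\big)1_Q.$$
The $j$-th generation is disjoint and has total length at most $2^{-j}|I_0|$. Thus Lemma 2b) gives the bound for $\|\Phi\|_q$.

For a), let $Q$ be the smallest selected arc containing $I$, so that $\|\xi_i^Q\|_I\le K$. Lemma 1b), with $M=\lfloor\min\{5\rho/|I|,5N\}\rfloor$, yields
$$\Gamma(I,m;z)\le C\rho\big(1+\|k_n(z,\cdot)\|_I\big)\le C\rho\big(1+|\xi_1^Q(z)|+|\xi_2^Q(z)|\big).$$

For b), note that $E_n((\chi_Q-\chi_I)f)=\sum s_i\xi_ih_I^i$ on $I$. If $I\in\mathcal R$ lies in no successor of $Q$, then $|h_I^i|\le C\sigma$ on $I$. The same is true if $I\in\mathcal R$ is itself a successor, by comparison with its parent and Lemma 2b). Now telescope along the selected arcs containing $I$. ∎

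## 2. A maximal inequality on the circle.

Let $E^*f=\max_{n\in\mathcal N}|E_nf|$.

**Theorem 5.** *a) If $(B_q)$ holds for some $q>2$, then $\|E^*f\|_2\le C\|f\|_2$.*

*b) In situation (I), if $(B_q)$ holds for all $2<q<\infty$, then $\|E^*f\|_{L^p(U)}\le C\|f\|_{L^p(U)}$ for $1<p<\infty$ and $U\in A_p$.*

Fix $s\in(q',2)$ and $\varepsilon\in(0,1/3)$. Put $\beta=q'/(s-q')$, and choose $D\ge(2+2\beta)/\varepsilon$. Let
$$\mathcal M_sf(z)=\sup_{J\ni z,\ |J|\ge1/N}\Big(|J|^{-1}\int_J|f|^sd\lambda\Big)^{1/s}.$$
Call a dyadic arc *admissible* if it meets $F=\{\mathcal M_sf\le1\}$. By Lemma 2a), $A(I,n)\le C$ on admissible arcs. For $k\ge0$ and large constants $C_0,\rho_0$, put
$$\sigma_k=2^{-k},\qquad\rho_k=\rho_02^{\varepsilon k},\qquad f_k=f\,1_{\{\sigma_k/C_0<|f|\le C_0\sigma_k^{-\beta}\}}.$$

The proof of the theorem rests on the following count.

**Lemma 6.** *Consider the pairs $(I,n)$ with $I$ admissible, $n\in\mathcal N$ and $A(I,n)>\sigma_k$. There is a family $\mathcal F_k$ of such pairs $t=(I_t,n_t)$ for which:*

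*a) every such pair satisfies $I\subset I_t$ and $|n-n_t|\le\rho_k/|I|$ for some $t\in\mathcal F_k$;*

*b) $\sum_t|I_t|\le C\sigma_k^{-2}\|f_k\|_2^2$;*

*c) $\sum_{I_t\subset J}|I_t|\le C\sigma_k^{-2-2\beta}|J|$ for every dyadic $J$.*

*Proof.* Write $\sigma=\sigma_k$ and $\rho=\rho_k$. Go through the pairs in order of decreasing length, and keep a pair unless a) already holds for it. Then distinct $t,t'$ with $I_{t'}\subset I_t$ satisfy
$$|n_t-n_{t'}|>\rho/|I_{t'}|.\tag8$$
By Lemma 2a), the function $f-f_k$ contributes at most $\sigma/2$ to $A(I_t,n_t)$. So there are bumps $\psi_t$ and functions $G_t\in H(n_t,4/|I_t|)$, with $\|G_t\|_2^2=|I_t|$, such that $w_t=\bar\psi_tG_t$ satisfies $\langle f_k,w_t\rangle\ge\sigma|I_t|/2$.

For $\mathcal G\subset\mathcal F_k$, let $\Lambda(\mathcal G)=\max_J|J|^{-1}\sum_{t\in\mathcal G,\,I_t\subset J}|I_t|$, the maximum being over dyadic $J$. We claim that
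$$\Big\|\sum_{\mathcal G}w_t\Big\|_2^2\le C\big(1+\rho^{-D}\Lambda(\mathcal G)\big)\sum_{\mathcal G}|I_t|.\tag9$$

Fix $t$, and consider the $t'\in\mathcal G$ with $|I_{t'}|\le|I_t|$ and $7I_{t'}\cap7I_t\ne\emptyset$. Their arcs lie in $15I_t$. By Kolmogorov's inequality, $g=\mathcal M(|G_t|^2\lambda)^{1/2}$ satisfies $\int_{15I_t}g\,dz\le C|I_t|$. By the Cauchy–Schwarz inequality,
$$|\langle w_t,w_{t'}\rangle|\le C|I_{t'}|\inf_{I_{t'}}g.$$
Those $t'$ with $|n_t-n_{t'}|\le\rho/(2|I_{t'}|)$ have disjoint arcs, by (8). They contribute at most $C|I_t|$.

For any other $t'$, convolve $\Psi=\bar\psi_t\psi_{t'}$ with a smooth reproducing kernel. This gives a polynomial $\Psi_0$, of degree at most $\rho/(4|I_{t'}|)$, with
$$|\Psi-\Psi_0|\le C\rho^{-D}\big(1+d(\cdot,I_{t'})/|I_{t'}|\big)^{-1}.$$
If $\rho_0\ge32$, then $\Psi_0G_t\perp G_{t'}$ by (7). So the previous estimate gains a factor $\rho^{-D}$. Integrating over the level sets of $g$ gives $\sum|I_{t'}|\inf_{I_{t'}}g\le\Lambda(\mathcal G)\int_{15I_t}g\,dz$. This proves (9).

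If $\Lambda(\mathcal G)\le\rho^D+1$, pairing with $f_k$ now gives
$$\sum_{\mathcal G}|I_t|\le C\sigma^{-2}\big\|f_k1_{\bigcup_{\mathcal G}7I_t}\big\|_2^2.\tag{10}$$
Apply (10) to the members of $\mathcal G$ whose arcs lie in a given $J$. It follows that $\Lambda(\mathcal G)\le C_1\sigma^{-2-2\beta}$, with $C_1$ independent of $\rho_0$. Choosing $\rho_0^D\ge C_1$, we get $\Lambda(\mathcal G)\le\rho^D$.

Adding one pair increases $\Lambda$ by at most $1$. By induction, these conclusions hold for $\mathcal G=\mathcal F_k$, which proves b) and c). ∎

*Proof of the theorem.* Let $C_2\ge2$ bound $A$ on admissible arcs. For $t\in\mathcal F_k$, let $\mathcal R_t$ be the largest tree in $I_t$ consisting of admissible arcs with $A(I,n_t)\le C_2\sigma_k$; it may be empty. Let $\Phi_t$ be the function given by Lemma 4. We first show that
$$E^*f\le C\sum_{k\ge0}\sigma_k\rho_k^2\max_{t\in\mathcal F_k}\Phi_t\qquad\text{on }F.\tag{11}$$

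Fix $z\in F$ and $m\in\mathcal N$. Let $\mathbb T=I^0\supset\dots\supset I^J$ be the dyadic arcs containing $z$, and put $\chi_{I^{J+1}}=0$. Then
$$E_mf(z)=\sum_{j=0}^J\delta_j,\qquad\delta_j=E_m((\chi_{I^j}-\chi_{I^{j+1}})f)(z).$$
Define the *level* of $j$ as the least $k$ for which some $t\in\mathcal F_k$ satisfies $I^j\subset I_t$ and $|m-n_t|\le2\rho_k/|I^j|$. If there is no such $k$, then $A(I^j,m)=0$ and $\delta_j=0$.

The level does not increase with $j$. So the indices of level $k$ form an interval $[j_0,j_1]$. Choose $t\in\mathcal F_k$ corresponding to $j_0$. Lemma 6a) gives $A(I^j,m)\le C_2\sigma_k$ on this interval. By Lemmas 2c) and 4a),
$$|\delta_j|\le C\sigma_k\rho_k\Phi_t(z)\qquad(j_0\le j\le j_1).\tag{12}$$

Let $j_2=j_0+\lceil\log_2(2\rho_k)\rceil$. For $j_2\le j\le j_1$ we have $|m-n_t|\le1/|I^j|$, and we claim that $I^j\in\mathcal R_t$. Otherwise $k\ge1$, and some $I\supset I^j$ has $A(I,n_t)>\sigma_{k-1}$. Lemma 6a) then provides $t'\in\mathcal F_{k-1}$ with $I^j\subset I_{t'}$ and $|m-n_{t'}|\le2\rho_{k-1}/|I^j|$. This contradicts the definition of the level.

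If $j_2<j_1$, then
$$\sum_{j_2\le j<j_1}\delta_j=E_m((\chi_{I^{j_2}}-\chi_{I^{j_1}})f)(z).$$
By Lemmas 2c) and 4a), replacing $m$ by $n_t$ changes this by at most $C\sigma_k\Phi_t(z)$. The resulting expression has the same bound, by Lemma 4b). The other $O(\log\rho_k)$ terms are covered by (12). This proves (11).

Put $X_t=\{\Phi_t>\sigma_k^{3\varepsilon-1}\}\subset I_t$ for $t\in\mathcal F_k$. By (11) and Chebyshev's inequality, for a suitable $C$,
$$\{E^*f>C\}\subset\{\mathcal M_sf>1\}\cup\bigcup_k\bigcup_{t\in\mathcal F_k}X_t,\qquad\lambda(X_t)\le C\sigma_k^{q(1-3\varepsilon)}|I_t|.$$

For a), choose $\varepsilon$ so that $\eta=q(1-3\varepsilon)-2>0$. Lemma 6b), applied to $f/r$, gives
$$\lambda\{E^*f>Cr\}\le\lambda\{\mathcal M_sf>r\}+C\sum_k\frac{\sigma_k^\eta}{r^2}\int_{\sigma_kr/C_0<|f|\le C_0\sigma_k^{-\beta}r}|f|^2d\lambda.$$
Integrate against $r\,dr$. Since $s<2$, we obtain
$$\|E^*f\|_2^2\le C\|f\|_2^2+C\sum_k(k+1)\sigma_k^\eta\|f\|_2^2.$$

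For b), $\lambda$ is arc length. Choose $s\in(1,2)$ so that $\mathcal M_s$ is bounded on $L^p(U)$, and take $\varepsilon=1/6$. There is $\eta>0$, depending only on $U$, with $U(X_t)\le C\sigma_k^{\eta q/2}U(I_t)$. Lemma 6c) and the inequality $\int_J\mathcal M(U1_J)\le CU(J)$ give
$$\sum_{t\in\mathcal F_k}U(I_t)\le C\sigma_k^{-2-2\beta}\,U\Big(\bigcup_{t\in\mathcal F_k} I_t\Big).$$
By Lemma 2a), this union lies in $\{\mathcal M_sf>c\sigma_k\}$. Hence
$$U\{E^*f>Cr\}\le U\{\mathcal M_sf>r\}+C\sum_k\sigma_k^{\eta q/2-2-2\beta}\,U\{\mathcal M_sf>c\sigma_kr\}.$$
As $q\to\infty$, $\beta$ stays bounded, so we can make the exponent larger than $p$. Integration against $r^{p-1}dr$ finishes the proof. ∎

## 3. Generalized Jacobi weights with a continuous factor and mass points.

Let $\nu$ be given by (1) and (2), with $h$ positive and continuous. Put $W(\theta)=w(\cos\theta)|\sin\theta|$ and
$$B(y,r)=\{x\in[-1,1]:|\arccos x-\arccos y|\le r\}.$$
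In this section, norms refer to $\nu$ unless otherwise stated.

**Theorem 7.** *Let $1<p<\infty$, and let $0<u<\infty$ $\nu$-a.e. The following are equivalent:*

*a) $\|uS^*f\|_p\le C\|uf\|_p$ for all $f\in L^1(d\nu)$;*

*b) $\|uS_nf\|_p\le C\|uf\|_p$ for all $f\in L^1(d\nu)$ and $n\ge0$;*

*c) the following two conditions hold:*
$$U(\theta):=u(\cos\theta)^pW(\theta)^{1-p/2}\in A_p(0,\pi),\tag{13}$$
$$\|u1_B\|_p\,\|u^{-1}1_B\|_{p'}\le C\nu(B)\qquad(B=B(y,r),\ y\in Z,\ r>0).\tag{14}$$

*In this case $S_nf\to f$, $\nu$-a.e. and in norm, for every $f\in L^p(u^pd\nu)$.*

*Remark.* At a mass point $y$, condition (14) only says that $u\in L^p$ and $u^{-1}\in L^{p'}$.

We need two lemmas. The first is the only place where the continuity of $h$ is used.

**Lemma 8.** *Suppose that $\gamma_{\pm1}\ge-1/2$ and that the other $\gamma_y$ are nonnegative. Then the lift of $\mu$ is in situation (I) and satisfies $(B_q)$ for every $2<q<\infty$.*

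*Proof.* The first assertion is clear. Here norms refer to arc length, and we regard $h$ as a function on $\mathbb T$. Use tildes for the objects associated with $h=1$.

Badkov's estimate [B] (see also [VX, Lemma 2.4]) states that $\tilde P_n(x)^2\tilde w(x)\sqrt{1-x^2}\le C$ for these exponents. It applies also to the orthonormal polynomials $\tilde Q_n$ for $(1-x^2)\tilde w$. The range of $\tilde E_n-\tilde E_{n-1}$ is spanned by the orthogonal functions $\tilde W^{1/2}\tilde P_n(\cos\theta)$ and $\tilde W^{1/2}\sin\theta\,\tilde Q_{n-1}(\cos\theta)$, which are therefore uniformly bounded. Thus $(B_q)$ holds for $h=1$. By the remark after Lemma 1, $|\tilde k_n|\le C$ and $\|\tilde E_n\|_{q\to q}\le C_q$.

Let $G\in H(n,M)$, $g=G/\sqrt h$ and $l=n-M-1$. Then $\tilde E_l(hg)=0$ and $g-\tilde E_lg\in\tilde H(n,M)$. Hence
$$hg=h(g-\tilde E_lg)+[h,\tilde E_l]g.$$
Write $h=h_1+h_2$, with $h_1$ Lipschitz and $\|h_2\|_\infty\le\eta$. The commutator $[h_1,\tilde E_l]$ has a uniformly bounded kernel. Therefore
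$$(\min h)\|g\|_q\le CM^{1/2-1/q}\|g\|_2+C_\eta\|g\|_2+2C_q\eta\|g\|_q.$$
For small $\eta$, the last term can be absorbed. ∎

In the next lemma, $\mu$ is any doubling measure and $Z=\{y_1,\dots,y_r\}$ is any nonempty finite set containing the mass points. Let $S_n^i$ be the orthogonal projection of $L^2(d\nu)$ onto the polynomials of degree at most $n$ vanishing at $y_{i+1},\dots,y_r$. Let $S^{i*}$ be the corresponding maximal operator.

Then $S_n^r=S_n$. Also, with $\omega(x)=\prod(x-y_i)$,
$$S_n^0f=\omega\,S'_{n-r}(f/\omega),\tag{15}$$
where $S'_n$ denotes the partial sums for $\omega^2d\mu$.

**Lemma 9.** *If (14) holds and $S^{0*}$ is bounded on $X=L^p(u^pd\nu)$, then so is $S^*$.*

*Proof.* By (14), $u\in L^p$ and $u^{-1}\in L^{p'}$, so any finite number of values of $n$ can be ignored. Assume that $S^{i-1*}$ is bounded on $X$, and put $y=y_i$ and $F=|f|+S^{i-1*}f$.

Let $T$ be a polynomial of degree at most $n$ with $T(y)=1$ and $T=0$ on the rest of $Z$. Put $\ell_n=T-S_n^{i-1}T$. Then $S_n^i-S_n^{i-1}$ is the projection onto $\ell_n$, so
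$$|S_n^if-S_n^{i-1}f|\le\|\ell_n\|_2^{-2}\big(|T|+S^{i-1*}T\big)\int F|T|\,d\nu.\tag{16}$$
If $y$ is a mass point, then $\|\ell_n\|_2^2\ge\nu(\{y\})$, because $\ell_n(y)=1$. A fixed $T$ now shows that $S^{i*}$ is bounded.

Otherwise, put $B_j=B(y,2^{-j}\pi)$ and $\nu_j=\nu(B_j)$. For $2^j\le n<2^{j+1}$ take $T=T_j$, of degree at most $2^j$, with
$$|T_j|\le C\sum_{0\le l\le j}2^{-b(j-l)}1_{B_l},$$
where $b$ is large. A symmetrized Jackson kernel, multiplied by a fixed polynomial and normalized at $y$, has these properties. By (6), $\|\ell_n\|_2^2\ge c\nu_j$.

Let $U_j=\|u1_{B_j}\|_p$ and $V_j=\|u^{-1}1_{B_j}\|_{p'}$, so that $U_jV_j\sim\nu_j$. For large $j$, both $B_{j+1}$ and $B_j\setminus B_{j+1}$ have measure comparable to $\nu_j$. Hölder's inequality on these two sets gives $U_j\le CU_{j+1}$ and $V_{j+1}\le\gamma V_j$, with $\gamma<1$. In particular, $\|T_j\|_X\le CU_j$.

Put $F_m=\|F1_{B_m\setminus B_{m+1}}\|_X$. Then $\int_{B_l}F\,d\nu\le CV_l\sum_{m\ge l}\gamma^{m-l}F_m$. Also, $U_jV_l\le C^{j-l+1}\nu_j$ for $l\le j$. Thus, for $b$ large,
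$$\frac{\|T_j\|_X}{\nu_j}\int F|T_j|\,d\nu\le C\sum_{l\le j}2^{l-j}\sum_{m\ge l}\gamma^{m-l}F_m.$$
By Young's inequality, the $\ell^p$ norm of this sequence is at most $C\|F\|_X$. Bounding the supremum over $j$ in (16) by an $\ell^p$ sum, we see that $S^{i*}$ is bounded. The lemma follows by induction. ∎

*Proof of Theorem 7.* Assume c). The weight $\omega^2w$ satisfies the hypotheses of Lemma 8, and the even extension of $U$ is in $A_p(\mathbb T)$. Apply Theorem 5b) and let $N\to\infty$. By (15), this says exactly that $S^{0*}$ is bounded on $X$. Lemma 9 gives a). Convergence follows from the density of the polynomials, and a) clearly implies b).

Assume b). The case $n=0$ gives $u\in L^p$ and $u^{-1}\in L^{p'}$. So (14) needs proof only for small $r$, at points $y$ without mass.

Let $n=2^j$, and let $L_n$ be the kernel of $S_n$. Testing with $T_j$ gives $L_n(y,y)\ge c/\nu_j$. By (6), the angular derivatives of $L_n$ on $B_j\times B_j$ are at most $Cn/\nu_j$. Hence $L_n\ge c/\nu_j$ on $B\times B$, where $B=B_{j+j_0}$ and $j_0$ is fixed. Applying b) to nonnegative functions supported in $B$ gives (14).

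For (13) we use Szegő's theorem (see [S, Sect. 13.3]). Since $\log W$ is integrable, there is a real function $\gamma$ such that
$$P_n(\cos\theta)W^{1/2}-\sqrt{2/\pi}\cos(n\theta+\gamma(\theta))\to0\quad\text{in }L^2(0,\pi).\tag{17}$$
Moreover, the ratio $\alpha_n$ of the leading coefficients of $P_n$ and $P_{n+1}$ tends to $1/2$.

Let $F_1,F_2\ge0$ be bounded and supported in an interval $I\subset(0,\pi)$. Define
$$f=W^{-1/2}F_1\cos(n\theta+\gamma),\qquad g=W^{-1/2}F_2\sin(n\theta+\gamma),$$
with value $0$ on $Z$. By the Christoffel–Darboux formula,
$$\langle[x,S_n]f,g\rangle=\alpha_n\big(\langle f,P_n\rangle\langle g,P_{n+1}\rangle-\langle f,P_{n+1}\rangle\langle g,P_n\rangle\big).$$
By (17) and the Riemann–Lebesgue lemma, this tends to $-c\int F_1\int F_2\sin\theta$. We can subtract a constant from $x$ in the commutator, so b) gives
$$\int F_1\int F_2\sin\theta\le C\Big(\int_I\sin\theta\Big)\|F_1\|_{L^p(U)}\|F_2\|_{L^{p'}(U^{1-p'})}.$$
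Interchanging sine and cosine in $f$ and $g$ moves the factor $\sin\theta$ from $F_2$ to $F_1$.

Put $a(I)=(\int_IU^{1-p'})^{1/p'}$ and $b(I)=(\int_IU)^{1/p}$. On the middle third $I'$ of $I$ we have $\sin\theta\ge c|I|^{-1}\int_I\sin\theta$. By duality, $a(I)b(I')\le C|I|$ and $a(I')b(I)\le C|I|$. Since $a(I')b(I')\ge|I'|$, we obtain $a(I)b(I)\le C|I|$, which is (13). ∎

Now take $u=\prod_{y\in Z}|x-y|^{g_y}$ and $v=\prod_{y\in Z}|x-y|^{G_y}$, with arbitrary positive finite values at the mass points. Put $e_y=(\gamma_y+1)(1/p-1/2)$ and
$$m_y=\min\Big\{\frac14,\frac{\gamma_y+1}2\Big\}\quad(y=\pm1),\qquad m_y=\min\Big\{\frac12,\frac{\gamma_y+1}2\Big\}\quad(y\ne\pm1).$$
The next statement is [GPRV, Theorem 5] without the Dini condition.

**Corollary 10.** *Let $h$ be positive and continuous, and let $1<p<\infty$. Then $\|uS^*(v^{-1}f)\|_p\le C\|f\|_p$ holds if and only if*
$$G_y+e_y<m_y,\qquad g_y+e_y>-m_y,\qquad G_y\le g_y\qquad(y\in Z).$$

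*Proof.* For a power weight with exponents $s_y$, conditions (13) and (14) amount to $|s_y+e_y|<m_y$. Under the stated inequalities we can choose such $s_y\in[G_y,g_y]$, and Theorem 7 applies.

For the converse we argue as in [MNT]. Boundedness of $S_n-S_{n-1}$ gives $\|uP_n\|_p\|v^{-1}P_n\|_{p'}\le C$. By (17), $|P_n(\cos\theta)|W^{1/2}$ tends weakly to a positive constant. Using this and the case $n=0$, we get
$$u(1+W^{-1/2})\in L^p(d\mu),\qquad v^{-1}(1+W^{-1/2})\in L^{p'}(d\mu).$$
These are the first two inequalities. Finally, $S_nf\to f$ in $L^2$ for bounded $f$. Fatou's lemma then gives $u\le Cv$, which is the third. ∎

## 4. Doubling measures with mass points.

**Theorem 11.** *Let $\nu$ be given by (1), where $\mu$ is any doubling measure on $[-1,1]$. Then $S^*$ is bounded on $L^2(d\nu)$, and $S_nf\to f$ $\nu$-a.e. for every $f\in L^2(d\nu)$.*

**Lemma 12.** *In situation (II), $(B_q)$ holds for some $q>2$, uniformly for large $N$.*

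*Proof.* If $M+1>n/2$, use the bound $\Sigma^2\le CM$ from the proof of Lemma 1. Otherwise, $l=n-M-1\ge N/4$.

Convolve $1/\mu_N$ with a Jackson kernel of high order. By (3), this gives a positive $\tau\in\mathcal T_{N/4}$ with $\tau\sim1/\mu_N$. Write $\tau=|\phi|^2$, where $\phi$ is an algebraic polynomial of degree at most $N/4$ without zeros in the closed disc.

Let $\tilde E_j$ be the orthogonal projection of $L^2(dz)$ onto $\mathcal V_j=\tau^{-1/2}\mathcal T_j$. For $j\ge N/4$, the unimodular functions $z^{-j}\phi/|\phi|$ and $z^j\bar\phi/|\phi|$ form an orthonormal basis of $\mathcal V_j\ominus\mathcal V_{j-1}$. By the remark after Lemma 1, $\tilde E_l$ is uniformly bounded on $L^p(dz)$ for $1<p<\infty$.

For $g\in\mathcal V_{5N}$, define $Tg\in\mathcal V_l$ by
$$\int Tg\,\bar g_1\,dz=\int g\bar g_1\,\tau\,d\mu\qquad(g_1\in\mathcal V_l).$$
By (3) and (4), $\|g\|_{L^p(\tau d\mu)}\le C\|g\|_{L^p(dz)}$ on $\mathcal V_{5N}$. Hölder's inequality and duality then show that $T$ is bounded in the norm of $L^p(dz)$, for $1<p<\infty$. By (5), $c\le T\le C$ on $\mathcal V_l$ in $L^2(dz)$.

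For a small fixed $\eta$, the operator $R=(1-\eta T)\tilde E_l$ thus has norm at most $1-c\eta$ on $L^2(dz)$, and at most $C$ on $L^4(dz)$. By interpolation, its norm on $L^q(dz)$ is at most $1-c\eta/2$ for some $q>2$. So $T^{-1}=\eta\sum_{j\ge0}R^j$ is bounded on $\mathcal V_l$ in that norm.

Let $G\in H(n,M)$ and $g=(\tau\mu_N)^{-1/2}G$. Then $g\in\mathcal V_{n+M}$ and $Tg=0$. With $g_0=g-\tilde E_lg$, this gives $g=g_0-T^{-1}Tg_0$. Now $g_0$ is a combination of $O(M)$ unimodular orthonormal functions. Therefore
$$\|G\|_{L^q(d\lambda)}\le C\|g_0\|_{L^q(dz)}\le CM^{1/2-1/q}\|g\|_{L^2(dz)}\le CM^{1/2-1/q}\|G\|_{L^2(d\lambda)}.\qquad∎$$

*Proof of the theorem.* The measure $\omega^2d\mu$ is again doubling. By (15) and Lemma 9, it is enough to bound $\sup_n|\Pi_nf|$ in $L^2(d\mu)$ for a doubling measure on $\mathbb T$.

Put $\Delta_0=\Pi_1$ and $\Delta_j=\Pi_{2^j}-\Pi_{2^{j-1}}$. We have
$$\sup_{n\ge1}|\Pi_nf|\le\sup_j|\Pi_{2^j}f|+\Big(\sum_{j\ge1}\max_{2^{j-1}\le n\le2^j}|\Pi_n\Delta_jf|^2\Big)^{1/2}.$$
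By Lemma 12 and Theorem 5a), the last term has norm at most $C(\sum\|\Delta_jf\|^2)^{1/2}\le C\|f\|$.

For the first term, let $J_j\in\mathcal T_{2^j}$ be a Jackson kernel of high order and integral $1$. Define
$$V_jf=J_j*\frac{J_j*(f\mu)}{J_j*\mu}.$$
Then $V_j1=1$ and $V_j=V_j\Pi_{2^j}$. The kernel of $V_j$ with respect to $\mu$ is nonnegative and at most $C2^j\mu_{2^j}(z)^{-1}(1+2^jd(z,\zeta))^{-b}$, with $b$ as large as we wish. So $\sup_j|V_jf|$ is dominated by the Hardy–Littlewood maximal function of $f$ with respect to $\mu$.

Let $G\in\mathcal T_{2^i}$ with $i\le j$, and fix a large $b_0\ll b$. By (4) and the mean value theorem,
$$|G(z)-G(\zeta)|^2\le C4^id(z,\zeta)^2(1+2^id(z,\zeta))^{b_0}\,2^i\int(1+2^id(z,z'))^{-b_0}|G(z')|^2dz'.$$
Integrate against the kernel of $V_j$ and use (3) and (5). This gives $\|G-V_jG\|\le C2^{i-j}\|G\|$. Consequently
$$\|\Pi_{2^j}f-V_jf\|\le C\sum_{i\le j}2^{i-j}\|\Delta_if\|.$$
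The squares of these quantities have sum at most $C\|f\|^2$, which completes the proof. ∎

## 5. An expansion diverging on the whole support.

Theorem 11 cannot be extended to all measures.

**Theorem 13.** *There are a probability measure $\nu$ on $[-1,1]$, with infinite support, and a function $f\in L^2(d\nu)$ such that $S^*f(x)=\infty$ for every $x\in\operatorname{supp}\nu$.*

*Proof.* To a finite set $Y\subset\mathbb R$ with positive weights $\kappa$ we associate the orthogonal matrix $O(y,k)=\sqrt{\kappa(y)}P_k(y)$, $0\le k<|Y|$. For a vector $c$, put
$$m_c(y)=\max_n\Big|\sum_{k\le n}c_kO(y,k)\Big|.$$
Signs of rows do not affect $m_c$, and signs of columns can be absorbed in $c$. We repeatedly use the continuity of the Gram–Schmidt process at linearly independent systems.

I) *The ratio $\|m_c\|_{\ell^2}/\|c\|_{\ell^2}$ can be arbitrarily large.* Replace each $y\in Y$ by the two points $t=\pm\sqrt{1+\epsilon y}$, with weights $\kappa(y)\cos^2\alpha$ and $\kappa(y)\sin^2\alpha$. Use the basis $1,t,y,ty,y^2,\dots$, where $y=(t^2-1)/\epsilon$. As $\epsilon\to0$, the new matrix tends, up to signs, to $O\otimes R$ with the columns in lexicographic order, where
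$$R=\begin{pmatrix}\cos\alpha&-\sin\alpha\\ \sin\alpha&\cos\alpha\end{pmatrix}.$$
Thus $R^{\otimes L}$ is a limit of matrices of our type.

Take $c=2^{-L/2}(1,\dots,1)$. In the row $y\in\{0,1\}^L$ of $R^{\otimes L}$, sum over the columns $k<y$. Group the pairs $(y,k)$ by their first differing digit $j$. Both the trace of $R$ and the sum of its entries equal $2\cos\alpha$. So the vector of these partial sums has inner product with $c$ equal to
$$2^{-L}\sum_{j=1}^L(2\cos\alpha)^{j-1}\sin\alpha\,(2\cos\alpha)^{L-j}=\frac L2\sin\alpha\cos^{L-1}\alpha.$$
For $\alpha=L^{-1/2}$, this is comparable to $\sqrt L$.

II) *Let $\nu_0$ be a probability measure on a finite set $X\subset(-1,1)$, and let $K>0$. By splitting its atoms into arbitrarily close ones, we can obtain a measure $\nu'$ and a unit vector $c'$, supported on indices $k\ge|X|$, with $\max_n|\sum_{k\le n}c'_kP_k|>K$ on $\operatorname{supp}\nu'$.*

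By I), choose $Y$, $\kappa$ and a unit vector $c$ with $K_1=\|m_c\|_{\ell^2}>K$. We may assume that $c_0\ne0$, so that $m_c>0$. Replace each $x_i\in X$ by the cluster $Y_i=x_i+\epsilon Y$, with masses
$$\nu_1(x_i+\epsilon y)=\nu_0(x_i)\,m_c(y)^2/K_1^2.$$
Let $X_1$ be the union of the clusters, and let $\pi_i$ be the monic polynomial whose zeros are the points of $Y_1\cup\dots\cup Y_{i-1}$.

Define auxiliary weights on $X_1$ by $\kappa_1=\tau^i\pi_i^{-2}\kappa$ on $Y_i$. Use the basis $\tau^{-i/2}\pi_i(t)t^a$, $0\le a<|Y|$. As $\tau\to0$, the matrix $O_1$ of $\kappa_1$ tends, up to signs, to the block diagonal matrix whose blocks are all $O$. Fix a small $\tau$.

Let $\pi$ be the monic polynomial whose zeros are the points of $X_1$, and put $e(t)=\sqrt{\kappa_1(t)/\nu_1(t)}\,/\pi'(t)$. Split each $t\in X_1$ into the points $t\pm\delta e(t)$, with equal masses. This defines $\nu'$.

Use the basis $1,t,\dots,t^{|X_1|-1},\pi/\delta,t\pi/\delta,\dots$. As $\delta\to0$, its first half becomes even and its second half becomes odd in the sign $\pm$. Hence
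$$P_{|X_1|+k}(t\pm\delta e(t))\longrightarrow\pm\,O_1(t,k)/\sqrt{\nu_1(t)}.$$
On the $i$-th block of these indices, take the coefficients $\sqrt{\nu_0(x_i)}\,c$. They form a unit vector $c'$. At the points arising from $x_i+\epsilon y$, the maximal partial sum is as close as we wish to
$$\sqrt{\nu_0(x_i)}\,m_c(y)\big/\sqrt{\nu_1(x_i+\epsilon y)}=K_1.$$

III) Apply II) repeatedly, with $K=4^j$ at the $j$-th step. We obtain measures $\nu^j$ and unit vectors $c^j$ on successive disjoint blocks of indices.

The inequality obtained at step $j$ persists on a closed neighbourhood of $\operatorname{supp}\nu^j$, and under small changes of finitely many moments. The same is true of the positivity of the relevant Hankel determinants. If the later splittings are small enough, the $\nu^j$ therefore converge weakly to a measure $\nu$ of infinite support, for which all these inequalities hold on $\operatorname{supp}\nu$.

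The function $f=\sum_j2^{-j}\sum_kc_k^jP_k$ belongs to $L^2(d\nu)$. At every point of the support, its partial sums oscillate by more than $2^j$ within the $j$-th block. ∎

*Remark.* We do not know whether the measure in Theorem 13 can be taken absolutely continuous. Nor do we characterize the non-doubling measures for which $S^*$ is bounded on $L^2$.
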